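\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\K{\mathbb{K}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathcal{M}}
\newcommand\norm[1]{\Vert #1 \Vert}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title{The range of the second parameter of an\\ $(m,p)$-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffmann, Mackey and \'O~Searc\'oid showed that all parameters of a non-isometric $(m,p)$-isometry are generated by one minimal pair $(m_0,p_0)$. We determine which pairs occur. On general Banach spaces they are exactly those with $m_0\ge2$ and $p_0\ge1$. On an $L_r$-space, $1\le r<\infty$, one always has $p_0=r$. We also allow equivalent norms. For $1<r<\infty$, the space $\ell_r$ can be renormed to carry a non-isometric $(m,p)$-isometry, for some $m$, if and only if $p=r$, or $p$ is an even integer, or $p$ is a rational multiple of $r$ greater than $r+1$. For renormings of Hilbert space we find all possible pairs $(m,p)$.
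\end{abstract}

{\bf Keywords:}\ Banach space, $m$-isometry, $(m,p)$-isometry, $L_p$-space, equivalent norm

\section{Introduction}

Let $X$ be a Banach space over $\K\in\{\R,\C\}$ and $B(X)$ the algebra of its bounded operators. Write $\N=\{0,1,\dots\}$ and $\N^+=\N\setminus\{0\}$. Given $m\in\N^+$ and $p\in(0,\infty)$, one calls $T\in B(X)$ an \emph{$(m,p)$-isometry} if
\begin{align}\label{def}
 \sum_{k=0}^m(-1)^k\binom mk\norm{T^kx}^p=0,\quad\forall x\in X.
\end{align}
For $m\ge2$ it is \emph{strict} if it is not an $(m-1,p)$-isometry. On Hilbert space, with $p=2$, these are the $m$-isometries of Agler and Stankus \cite{as}. The notion was carried to Banach spaces by Sid Ahmed \cite{sa} and Botelho \cite{bo} for $p=2$, by Bayart \cite{ba} for $p\ge1$, and by Hoffmann, Mackey and \'O~Searc\'oid \cite{hms} for $p>0$.

The last three authors proved that every non-isometric $(m,p)$-isometry has a \emph{minimal pair} $(m_0,p_0)$: the pairs for which it is strict are precisely $(k(m_0-1)+1,kp_0)$, $k\in\N^+$. Their proof treats each sequence $(\norm{T^nx})_{n\in\N}$ separately, and so it does not say which minimal pairs exist or how they depend on the space. The closest results we know on that question concern particular operators. Gu \cite{gu} proved that $p_0=r$ for weighted shifts on $\ell_r$, and shifts and composition operators on $\ell_r$ are also treated in \cite{bmn,bo}. Two examples indicate what is to be expected. The first is well known (see \cite{at,gu}).

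\begin{Example}\label{shift}
Let $p\ge1$, $m\ge2$ and $W(z)=(z+1)\cdots(z+m-1)$. The right shift $T$ on $\ell_p(\N)$ with weights $(W(j+1)/W(j))^{1/p}$ satisfies
\[ \norm{T^nx}^p=\sum_{j\ge0}|x_j|^p\,\frac{W(n+j)}{W(j)}, \]
so it is a strict $(m,p)$-isometry. As $W$ is not a proper power of a polynomial, its minimal pair is $(m,p)$.
\end{Example}

\begin{Example}\label{infty}
Let $p\ge1$ and let $(a_i,b_i)_{i\in\N}$ be dense in the unit ball of the dual of $(\K^2,\norm\cdot_p)$. For $x\in\ell_\infty(\N)$, let $Tx$ be the sequence which begins with $x_0$ and then lists the numbers $a_ix_k+b_ix_0$, $i,k\in\N$, in a fixed order. Then $\norm{T^nx}^p=\norm x^p+n|x_0|^p$, so $T$ has minimal pair $(2,p)$.
\end{Example}

In the first part of this paper we show that Example \ref{shift} exhausts the minimal pairs: an $(m,p)$-isometry with $p<1$ is an isometry. More generally, the type and cotype of $X$ impose an arithmetic condition on $(m,p)$ (Theorem \ref{general}). We then prove that $p_0=r$ for \emph{every} non-isometric $(m,p)$-isometry on \emph{every} $L_r$-space, $1\le r<\infty$ (Theorem \ref{Lr}). Example \ref{infty} shows that there is no such rigidity for $r=\infty$.

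In the last two sections we pass to equivalent norms, where exponents other than the integer multiples of $r$ appear. We find all exponents for $\ell_r$, $1<r<\infty$ (Theorem \ref{renorm}). For an infinite-dimensional Hilbert space, some equivalent norm admits a strict $(m,p)$-isometry exactly when $p=2$, or $p>3$ and $2(m-1)/p$ is an integer (Theorem \ref{hilbert}).

\section{Preliminaries}

By \cite[Proposition 2.1]{ba} and \cite[Section 3]{hms}, $T$ is an $(m,p)$-isometry if and only if for each $x\in X$ there is a real polynomial $P_x$ of degree less than $m$ with
\[ P_x(n)=\norm{T^nx}^p,\quad\forall n\in\N, \]
and it is strict if and only if some $P_x$ has degree $m-1$. We use the following consequences freely. We have $P_{Tx}(z)=P_x(z+1)$, so $T$ is injective. The coefficients of $P_x$ are fixed linear combinations of $\norm{x}^p,\dots,\norm{T^{m-1}x}^p$, so they are continuous in $x$. If $T$ is power bounded, or a scalar multiple of an isometry, then it is an isometry.

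\begin{Theorem}[{\cite[Theorem 4.9]{hms}}]\label{hms}
If an $(m,p)$-isometry $T$ is not an isometry, there are $m_0\ge2$ and $p_0>0$ such that the pairs for which $T$ is strict are exactly $(k(m_0-1)+1,kp_0)$, $k\in\N^+$.
\end{Theorem}

The symbol $\E$ denotes the average over independent signs $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$. The space $X$ has \emph{type} $\tau\in[1,2]$ if there is a constant $C$ such that
\[ \Big(\E\Big\|\sum_l\varepsilon_ly_l\Big\|^p\Big)^{1/p}\le C\Big(\sum_l\norm{y_l}^\tau\Big)^{1/\tau} \]
for all finite families in $X$. It has \emph{cotype} $\tau\in[2,\infty)$ if the reverse inequality holds with some $C>0$. By Kahane's inequality the choice of $p\ge1$ is immaterial (see \cite{ak}).

For a non-zero rational function $R$, let $\ord_zR\in\Z$ be its order at $z\in\C$.

\begin{Lemma}\label{orders}
Let $R,R_1$ be real rational functions and $\sigma\in\R$. If $R(n)>0$ and $R(n)^\sigma=R_1(n)$ for all large $n\in\N$, then $\sigma\ord_zR=\ord_zR_1$ for all $z\in\C$.
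\end{Lemma}
\begin{proof}
Write $R(z)=z^af(1/z)$ and $R_1(z)=z^{a_1}f_1(1/z)$, with $f,f_1$ holomorphic near $0$ and positive at $0$. Comparing growth gives $\sigma a=a_1$, and then $f^\sigma=f_1$ near $0$ by the identity theorem. Hence $\sigma R'/R=R_1'/R_1$, and we compare residues.
\end{proof}

\section{$(m,p)$-isometries on general Banach spaces}

We attach to $T$ a norm on finite sequences which records how widely separated points of an orbit combine. The idea is that of the spreading models of Brunel and Sucheston \cite{bs}. We use a dilation invariant mean in place of a subsequence, so that \eqref{def} survives in the limit.

\begin{Notation}\label{nu}
Let $T$ be an $(m,p)$-isometry, $d\in\N^+$ and $\alpha=d/p$. Let $(x_i)_{i\ge1}$ be vectors such that each $P_{x_i}$ is monic of degree $d$. (A constant sequence will suffice until Section \ref{last}.) Put
\[ e_i(t)=t^{-\alpha}T^{\lfloor t\rfloor}x_i\qquad(t>0), \]
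so that $\norm{e_i(t)}\to1$ as $t\to\infty$. Fix a free ultrafilter $\mathcal U$ on $\N$. For bounded measurable functions $f_i$ on $[1,\infty)$ with $\sup_i\limsup_{t\to\infty}|f_i(t)|<\infty$, set
\[ \M f_i(t)=\lim_{i\to\mathcal U}\ \lim_{N\to\mathcal U}\frac1{\log N}\int_1^Nf_i(t)\frac{dt}t. \]
This is a positive linear functional with $\M1=1$. It vanishes if every $f_i$ tends to $0$ at infinity, and it is unchanged when $t$ is replaced by $t+n$ or by $\lambda t$, $\lambda>0$.

For finite real sequences $s$ define functions $\varphi_s$ on $X$ recursively by
\[ \varphi_\emptyset(y)=\norm y^p,\qquad \varphi_{(a,s)}(y)=\M\,\E\,\varphi_s\big(y+\varepsilon ae_i(t)\big). \]
By induction, each $\varphi_s$ is bounded and uniformly continuous on bounded sets. Finally, put $\nu(s)=\varphi_s(0)^{1/p}$.
\end{Notation}

Thus $\nu(s_1,\dots,s_k)^p$ is an iterated mean of $\E\norm{\sum_l\varepsilon_ls_le_{i_l}(t_l)}^p$. It is unaffected by changes of sign and by the insertion or deletion of zeros, and
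\begin{align}\label{triangle}
 |s_l|-\sum_{l'\ne l}|s_{l'}|\le\nu(s)\le\sum_{l'}|s_{l'}|\qquad\text{for each }l.
\end{align}

\begin{Lemma}\label{expansion}
We have $p\ge1$. For each $s$ there are real numbers $c_1(s),\dots,c_d(s)$, with $c_d(s)=1$, such that
\begin{align}\label{exp}
 \nu(a,s)^p=\nu(s)^p+\sum_{l=1}^dc_l(s)|a|^{l/\alpha},\quad\forall a\in\R.
\end{align}
\end{Lemma}
\begin{proof}
Since $T^ne_i(t)=(1+n/t)^\alpha e_i(t+n)$, translation invariance gives
\[ \varphi_{(a,s)}(T^ny)=\M\,\E\,\varphi_s\big(T^n(y+\varepsilon ae_i(t))\big). \]
By induction, \eqref{def} holds with any $\varphi_s$ in place of $\norm\cdot^p$. So there are polynomials $G_{i,t}$ of degree less than $m$ with
\[ G_{i,t}(n/t)=\E\,\varphi_s(\varepsilon t^{-\alpha}T^nx_i),\quad\forall n\in\N. \]
Take $n=k\lceil t\rceil$, $0\le k<m$. As $t\to\infty$, we have $n/t\to k$ and $\norm{t^{-\alpha}T^nx_i}\to k^\alpha$. By interpolation, the coefficients of $G_{i,t}$ are measurable in $t$ and eventually bounded by a constant independent of $i$. Therefore, for $\lambda>0$ and $t\to\infty$,
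\[ \E\,\varphi_s\big(\varepsilon\lambda^\alpha e_i(\lambda t)\big)=G_{i,t}(\lfloor\lambda t\rfloor/t)=G_{i,t}(\lambda)+o(1). \]
Dilation invariance now gives $\nu(\lambda^\alpha,s)^p=\M G_{i,t}(\lambda)$, a polynomial in $\lambda$. It is monic of degree $d$ by \eqref{triangle}, and its constant term is $\nu(s)^p$ by continuity. This proves \eqref{exp}.

By \eqref{triangle} again, $\nu(a,1)^p=1+O(|a|)$ as $a\to0$. So for $s=(1)$ every non-zero term of the sum in \eqref{exp} has exponent at least $1$. One of these terms is $|a|^p$.
\end{proof}

As $p\ge1$, Minkowski's inequality shows that $\nu$ is a norm on the finitely supported real sequences. Being invariant under changes of sign, it is non-decreasing in each $|s_l|$. In particular $\nu(s)\ge\max_l|s_l|$.

\begin{Proposition}\label{rho}
Let $j$ be the least index for which $c_j$ is not identically zero, and put $\rho=jp/d$. Then $\nu$ is equivalent to the $\ell_\rho$-norm, and
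\begin{align}\label{gap}
 \rho=p,\qquad\text{or}\qquad1\le\rho<p-1,\qquad\text{or}\qquad(\rho,p)=(1,2).
\end{align}
\end{Proposition}
\begin{proof}
Each $c_l(s)$ is a fixed linear combination of the values of $\nu(a,s)^p$ at $d+1$ fixed points $a\in[0,1]$. So $c_l$ is bounded and Lipschitz with respect to $\nu$ on $\{\nu\le2\}$. By homogeneity there is a sequence $u$ with $\nu(u)=1$ and $c:=c_j(u)\ne0$. Since $1\le\nu(a,u)\le1+|a|$, letting $a\to0$ in \eqref{exp} shows that $c>0$ and $\rho\ge1$.

If $\nu(s)=1$ and $|a|\le1$, then $\nu(a,s)^\rho\le\nu(a,s)^p\le1+C|a|^\rho$. If $|a|\ge\nu(s)$, then $\nu(a,s)\le2|a|$. By homogeneity, $\nu(a,s)^\rho\le\nu(s)^\rho+C|a|^\rho$ in all cases, after enlarging $C$. Hence $\nu(s)^\rho\le C\sum_l|s_l|^\rho$.

For the lower estimate, let $\nu(s_1,\dots,s_k)=\delta\le1$ and put $u^l=(s_{l+1},\dots,s_k,u)$. This sequence is within $\delta$ of $(0,\dots,0,u)$, where $c_j$ takes the value $c$, and $|s_l|\le\delta$. If $\delta$ is a sufficiently small constant, independent of $s$ and $k$, then \eqref{exp} gives
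\[ \nu(u^{l-1})^p\ge\nu(u^l)^p+\tfrac c2|s_l|^\rho\qquad(1\le l\le k). \]
Summing, we get $\frac c2\sum_l|s_l|^\rho\le2^p$. So the two norms are equivalent.

Suppose now that $\rho\ne p$. The convex function $g(\tau)=\nu(1,\tau u)$, $\tau\ge0$, satisfies
\[ g(\tau)^p=1+\sum_{l=j}^{d-1}c_l(u)\tau^{p-l/\alpha}+\tau^p. \]
As $g(\tau)^p=1+O(\tau)$ near $0$, all terms with exponent in $(0,1)$ vanish. Thus $p-\rho\ge1$. In case of equality, $p\ge2$ and $g(\tau)^p=1+c\tau+\tau^p$. If $p>2$, this gives
\[ g(\tau)=1+\frac cp\tau-\frac{(p-1)c^2}{2p^2}\tau^2+o(\tau^2), \]
contrary to convexity. So equality forces $(\rho,p)=(1,2)$.
\end{proof}

\begin{Theorem}\label{general}
Suppose $X$ carries a strict $(m,p)$-isometry, $m\ge2$. Then $p\ge1$. Moreover, there is $j\in\{1,\dots,m-1\}$ such that $\rho=jp/(m-1)$ satisfies \eqref{gap}, and $X$ has no type greater than $\rho$ and no cotype less than $\rho$.
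\end{Theorem}
\begin{proof}
Apply \ref{expansion} and \ref{rho} with $d=m-1$ and $x_i=x$, where $P_x$ is monic of degree $d$. If $X$ has type $\tau$, taking means gives $\nu(s)\le C\norm s_\tau$, so $\tau\le\rho$. Similarly, cotype $\tau$ gives $\tau\ge\rho$.
\end{proof}

Together with Example \ref{shift}, this yields the range of the minimal pair.

\begin{Corollary}
A pair $(m_0,p_0)\in\N^+\times(0,\infty)$ is the minimal pair of an operator on some Banach space if and only if $m_0\ge2$ and $p_0\ge1$. Every $(m,p)$-isometry with $p<1$ is an isometry.
\end{Corollary}

\section{$(m,p)$-isometries on $L_r$-spaces}

\begin{Theorem}\label{Lr}
Let $1\le r<\infty$ and let $X=L_r(\mu)$, real or complex, for any measure $\mu$. If $T\in B(X)$ is a strict $(m,p)$-isometry, $m\ge2$, then $p=kr$ for an integer $k$ dividing $m-1$, and $T$ is a strict $(1+\frac{m-1}k,r)$-isometry. In other words, $p_0=r$.
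\end{Theorem}

By Theorem \ref{hms} we may assume throughout this section that $(m,p)$ is the minimal pair of $T$. We must show that $\sigma:=r/p$ equals $1$. For $x\ne0$ put
\[ h(x)=\frac{\norm{Tx}}{\norm x},\qquad \chi_x(z)=\sigma\ord_zP_x+\Z\in\R/\Z\quad(z\in\C). \]
As $T$ is not an isometry, $h$ is not constant; in particular $\dim X\ge2$. Each function $\chi_x$ has finite support.

\begin{Lemma}\label{chi}
\begin{enumerate}[(i)]
\item If $x_k\to x\ne0$ and $\chi_{x_k}=\chi$ for all $k$, then $\chi_x=\chi$.
\item If $\chi_x$ does not depend on $x$, then $\sigma\in\N^+$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Take a closed disc about $z$ which contains no other zero of $P_x$ and no other point of the support of $\chi$. By Hurwitz's theorem, $P_{x_k}$ has exactly $\ord_zP_x$ zeros in it, counted with multiplicity, for large $k$. Multiplying by $\sigma$ gives $\chi_x(z)=\chi(z)$.

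(ii) We have $\chi_x(z)=\chi_{Tx}(z)=\chi_x(z+1)$, so $\chi_x=0$. Hence there is a real polynomial $S_x$ of degree at most $\sigma(m-1)$, unique up to sign, with
\[ |S_x(n)|=P_x(n)^\sigma=\norm{T^nx}^r,\quad\forall n\in\N. \]
If $x_k\to x\ne0$, the polynomials $S_{x_k}$ have bounded coefficients and their only possible limit points are $\pm S_x$. So $x\mapsto S_x(0)S_x(1)$ is continuous and has no zero on the connected set $X\setminus\{0\}$. Its value at $T^nx$ is $S_x(n)S_x(n+1)$, which is positive for large $n$ and therefore for all $n$. Thus $S_x$ has constant sign on $\N$, and $T$ is an $(m',r)$-isometry for some $m'$. Now apply Theorem \ref{hms}.
\end{proof}

As in the theory of isometries of $L_r$-spaces (see \cite{ru}), even integers have to be treated separately, and for other $r$ the tool is the singularity of $|t|^r$ at $0$.

\begin{Lemma}\label{singular}
Suppose $r$ is not an even integer. For $x,y\in X$, $x\ne0$, there is a polynomial $W_{x,y}$ with
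\[ W_{x,y}(n)=P_x(n)^{1-\sigma}\int_{\{T^nx=0\}}|T^ny|^r\,d\mu,\quad\forall n\in\N. \]
\end{Lemma}
\begin{proof}
Let $k=\lfloor r\rfloor$. The function $|1+z|^r$ differs from its real Taylor polynomial of degree $k$ at $0$ by at most $C\min(|z|^{k+1},|z|^r)$, for all $z\in\K$. Given $f,g\in X$, we apply this with $z=tg/f$ on $\{f\ne0\}$. The Taylor terms are integrable by H\"older's inequality, and dominated convergence gives
\[ \norm{f+tg}^r=\pi(t)+|t|^r\int_{\{f=0\}}|g|^r\,d\mu+o(|t|^r)\qquad(t\in\R,\ t\to0), \]
where $\pi$ is a polynomial. For $f\ne0$ it follows that
\[ \norm{f+tg}^p=\pi_1(t)+|t|^r\,\frac pr\norm f^{p-r}\int_{\{f=0\}}|g|^r\,d\mu+o(|t|^r), \]
with another polynomial $\pi_1$. As $r$ is not an even integer, the coefficient of $|t|^r$ in such an expansion is unique. Applying \eqref{def} to $T^n(x+ty)$, we see that the $m$-th difference of the sequence in the statement vanishes.
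\end{proof}

\begin{proof}[Proof of Theorem \ref{Lr}]
\emph{Case 1: $r$ is an even integer.} Let $x,y\ne0$ and $x_\tau=x+\tau(y-x)$, $\tau\in\R$. For each $n$, the function $P_{x_\tau}(n)^\sigma=\norm{T^nx_\tau}^r$ is a polynomial in $\tau$ of degree at most $r$. The coefficients of $P_{x_\tau}$ are smooth near $\tau=0$. By the chain rule, each derivative of $P_{x_\tau}(n)^\sigma$ at $\tau=0$ is $P_x(n)^\sigma$ times a rational function of $n$. Taylor's formula shows that $(P_y(n)/P_x(n))^\sigma$ is a rational function of $n$. So $\chi_x=\chi_y$ by \ref{orders}, and $\sigma\in\N^+$ by \ref{chi}.

Suppose $\sigma\ge2$, and let $x,y\ne0$ be disjointly supported. By interpolation there is a polynomial $G(z,\tau)$, of degree at most $r$ in $\tau$, which equals $P_{x+\tau y}(z)^\sigma$ for real $\tau$. Consider its distinct irreducible factors in $\C[z,\tau]$ which involve $z$. For all but finitely many $\tau$, they are non-constant polynomials in $z$ with simple and mutually distinct zeros. So their multiplicities are divisible by $\sigma$, and $G(z,\tau)=a(\tau)S(z,\tau)^\sigma$ with polynomials $a$ and $S$. Now $G(0,\tau)=\norm x^r+\tau^r\norm y^r$ has $r$ simple zeros. Therefore $S(0,\tau)$ is constant, $a$ has degree $r$, and $S$ does not involve $\tau$. Thus $G(1,\tau)/G(0,\tau)$ is constant, which gives $h(x)=h(x+y)=h(y)$. Since $X$ is the sum of two non-zero, disjointly supported subspaces, $h$ is constant. This is a contradiction.

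\emph{Case 2: $r$ is not an even integer and $\dim X=\infty$.} Let $0<\mu(E)<\infty$, let $y=1_E$, and let $X_E$ consist of the functions vanishing on $E$. Take $x,x'\in X_E$, linearly independent over $\R$, and put $x_\tau=(1-\tau)x+\tau x'$. For each $n$, the sets
\[ \{T^nx_\tau=0\}\setminus\{T^nx=T^nx'=0\},\qquad\tau\in\R, \]
are disjoint subsets of one $\sigma$-finite set. So there is a set $\Theta\subseteq\R$ with countable complement such that they are null for all $n$ and all $\tau\in\Theta$. The integrals in \ref{singular} for the pair $(x_\tau,y)$ are then independent of $\tau\in\Theta$. Also $W_{x_\tau,y}(0)>0$. By \ref{orders}, for $\tau,\tau'\in\Theta$ and $z\in\C$,
\begin{align}\label{compare}
 (1-\sigma)\big(\ord_zP_{x_\tau}-\ord_zP_{x_{\tau'}}\big)=\ord_zW_{x_\tau,y}-\ord_zW_{x_{\tau'},y}.
\end{align}
Hence $\chi_{x_\tau}=\chi_{x_{\tau'}}$, and $\chi_x=\chi_{x'}$ by \ref{chi}(i). So $\chi_x$ is the same for all $x\in X_E\setminus\{0\}$.

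If $\sigma>1$, fix $\tau'\in\Theta$. By \eqref{compare}, every zero of $P_{x_\tau}$, $\tau\in\Theta$, is a zero of $P_{x_{\tau'}}W_{x_{\tau'},y}$, since otherwise the left side would be negative and the right side would not. Up to scalar factors, this leaves finitely many possibilities for $P_{x_\tau}$. So the continuous function $h(x_\tau)$ takes finitely many values on $\Theta$, and is constant. Thus $h$ is constant on $X_E\setminus\{0\}$ if $\sigma>1$.

Choose disjoint sets $E_1,E_2,\dots$ of finite positive measure. Any $x\ne0$ is the limit of the vectors $x-x1_{E_k}\in X_{E_k}$, and $1_{E_1}\in X_{E_k}$ for $k\ge2$. So $\chi_x=\chi_{1_{E_1}}$ for all $x\ne0$, and $\sigma\in\N^+$ by \ref{chi}. In the same way, $\sigma>1$ would make $h$ constant. Hence $\sigma=1$.

\emph{Case 3: $r$ is not an even integer and $\dim X<\infty$.} Here $T$ is invertible and we may take $X=(\K^N,\norm\cdot_r)$, with coordinate hyperplanes $X_1,\dots,X_N$. If $0\ne x\in X_i$ and $y$ is the $i$-th unit vector, then $W_{x,y}\ne0$. So $T^nx$ lies in a coordinate hyperplane for all large $n$. Choosing $x$ outside the countably many proper subspaces of $X_i$ of the form $X_i\cap T^{-n}X_l$, we find that $T^nX_i$ is a coordinate hyperplane for all large $n$. Thus some power of $T$ permutes the coordinate hyperplanes, and a further power is diagonal. Its entries have modulus one, because the $P_x$ are polynomials. So $T$ is power bounded and hence an isometry. This case therefore does not occur.
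\end{proof}

\begin{Corollary}
Every $(m,p)$-isometry on a Hilbert space is an $(m,2)$-isometry. Unless it is an isometry, $p$ is an even integer.
\end{Corollary}

\section{A family of $(m,p)$-isometric shifts}

Theorem \ref{general} leaves room for values of $p$ which are rational, but not integer, multiples of $\rho$. We now show that all of those with $\rho>1$ occur.

\begin{Theorem}\label{construction}
Let $r>1$, $p>r+1$ and $m\ge2$, and suppose that $A=r(m-1)/p$ is an integer. Then $\ell_r$ has an equivalent norm under which a weighted right shift is a strict $(m,p)$-isometry.
\end{Theorem}

Put $q=p/r$, $b=q-1$ and $\theta=1-1/r$. The hypothesis $p>r+1$ says that $b>1/r$. For a finitely supported sequence $x=(x_j)_{j\ge1}$ define
\[ w_j=j^A|x_j|^r,\qquad Y_j=\sum_{k>j}(k-j)^A|x_k|^r,\qquad g(t)=t^A\sum_{k\ge t}|x_k|^r, \]
\[ Q=\sum_jw_j,\qquad F=\sum_jw_jY_j^b,\qquad H_u=\int_0^\infty g(t)^u\frac{dt}t. \]
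The $p$-th power of our norm will be
\begin{align}\label{Pi}
 \Pi=F+K_1QH_b+K_2H_q,
\end{align}
with constants $K_1\ge0$ and $K_2>0$, where $K_1=0$ if $b\le1$. Each term will be seen to grow polynomially under the shift, so the difficulty is convexity. When the weights $w_j$ are spread over many scales of $j$, the function $F$ behaves like $Q^q/q$. The other two terms compensate when they are not.

Fix $N\in\N^+$, a point $x\in(0,\infty)^N$ with $Q=1$, and $\eta\in\R^N$. Primes will denote derivatives at $\tau=0$ along the line $\big(x_j(1+\tau\eta_j/r)\big)_{j\le N}$. Thus $w_j'=w_j\eta_j$ and $w_j''=\theta w_j\eta_j^2$. All constants below are independent of $N$, $x$ and $\eta$. With $\omega_{jk}=\min(j/k,k/j)$, put
\[ D=\sum_jw_j\eta_j^2,\qquad L_j=\sum_k\omega_{jk}w_k\le1,\qquad J=\sum_jw_jL_j\eta_j^2\le D. \]
Call a quantity \emph{negligible} if for each $\epsilon>0$ its modulus is at most $\epsilon D+C_\epsilon H_q''$. If $Z\ge0$ is negligible, then so is $(DZ)^{1/2}$.

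\begin{Lemma}\label{negligible}
We have $H_q''\ge0$, and:
\begin{enumerate}[(i)]
\item $J$ is negligible;
\item for each $\delta>0$ there is $c(\delta)>0$ such that $H_b\ge c(\delta)$ whenever $\max_kL_k\ge\delta$;
\item if $b>1$, then $(QH_b)''\ge\theta H_bD-Z$ with $Z$ negligible.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $g(t)=\sum_{k\ge t}(t/k)^Aw_k\le1$. For $v>0$ put
\[ \Lambda_k(v)=\int_0^kg(t)^v(t/k)^A\frac{dt}t\le1. \]
For $u>1$, differentiating and discarding a non-negative term gives
\begin{align}\label{Hu}
 H_u'=u\sum_kw_k\eta_k\Lambda_k(u-1),\qquad H_u''\ge u\theta\sum_kw_k\eta_k^2\Lambda_k(u-1)\ge0.
\end{align}
Suppose $L_k\ge\delta$ and put $R=2/\delta$. The indices outside $[k/R,Rk]$ contribute at most $\delta/2$ to $L_k$, so those inside have total weight at least $\delta/2$. Hence $g\ge(2R^2)^{-A}\delta/2$ on $[k/(2R),k/R]$, and $\Lambda_k(b)\ge c(\delta)>0$. As $H_b\ge\Lambda_k(b)$, this proves (ii). With \eqref{Hu} it also gives $J\le\delta D+H_q''/(\theta c(\delta))$, which proves (i).

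For (iii), \eqref{Hu} and the Cauchy--Schwarz inequality give
\[ (QH_b)''=\theta DH_b+2Q'H_b'+H_b''\ge\theta DH_b-2b\Big(D\sum_kw_k\eta_k^2\Lambda_k(b-1)\Big)^{1/2}. \]
The last sum is negligible by \eqref{Hu}, because $g^{b-1}\le\epsilon^{b-1}+g^b/\epsilon$ for every $\epsilon>0$.
\end{proof}

To differentiate $F$, write $\kappa_{jk}=(1-j/k)^A$ for $k\ge j$, so that $Y_j=\sum_{k>j}\kappa_{jk}w_k$, and put
\[ U_j=\sum_{k>j}\kappa_{jk}w_k\eta_k,\quad Z_j=\sum_{k>j}\kappa_{jk}w_k\eta_k^2,\quad S_j=\sum_{k\ge j}w_k,\quad V_j=\sum_{k\ge j}w_k\eta_k. \]
Then $Y_j'=U_j$ and $Y_j''=\theta Z_j$, whence
\begin{align}\label{F}
 F''=\theta\Sigma_1+b\theta\Sigma_2+2b\Sigma_3+b(b-1)\Sigma_4,
\end{align}
where
\begin{align*}
 \Sigma_1&=\sum_{j<N}w_j\eta_j^2Y_j^b,&\Sigma_2&=\sum_{j<N}w_jY_j^{b-1}Z_j,\\
 \Sigma_3&=\sum_{j<N}w_j\eta_jY_j^{b-1}U_j,&\Sigma_4&=\sum_{j<N}w_jY_j^{b-2}U_j^2.
\end{align*}
Note that $Y_N=U_N=0$, that $U_j^2\le Y_jZ_j$, and that $|U_j|,|V_j|\le D^{1/2}$. Since $0\le1-\kappa_{jk}\le A\omega_{jk}$ for $k\ge j$, we also have
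\begin{gather}
 Y_j\le S_{j+1}\le S_j\le Y_j+AL_j,\label{lagS}\\
 |V_j-U_j|,\ |V_{j+1}-U_j|\le A\sum_k\omega_{jk}w_k|\eta_k|\le A(L_jD)^{1/2}.\label{lagV}
\end{gather}
The next lemma controls $\Sigma_3$, the only one of the four sums which can be negative.

\begin{Lemma}\label{abel}
Let $0<\delta\le\frac12$ and $\psi(y)=\max(y,\delta)^{b-1}$. Then
\[ 2\sum_{j<N}w_j\eta_j\psi(Y_j)U_j\ge-\sum_{j<N}\big(\psi(S_j)-\psi(S_{j+1})\big)V_{j+1}^2-C_\delta(DJ)^{1/2}. \]
\end{Lemma}
\begin{proof}
The function $\psi$ is bounded and Lipschitz on $[0,1]$, and $V_j^2-V_{j+1}^2=w_j\eta_j(V_j+V_{j+1})$. By \eqref{lagS} and \eqref{lagV}, the left side differs from $\sum_{j\le N}\psi(S_j)(V_j^2-V_{j+1}^2)$ by at most a constant, depending on $\delta$, times
\[ D^{1/2}\sum_jw_j|\eta_j|L_j+\sum_{j,k}\omega_{jk}w_jw_k|\eta_j\eta_k|\le(DJ)^{1/2}+J\le2(DJ)^{1/2}. \]
Now sum by parts and discard the term $\psi(S_1)V_1^2\ge0$.
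\end{proof}

\begin{Proposition}\label{hessian}
The constants in \eqref{Pi} can be chosen so that $\Pi''\ge cD$ for some constant $c>0$.
\end{Proposition}
\begin{proof}
It is enough to choose $K_1$ so that $(F+K_1QH_b)''\ge cD-Z$, with $c>0$ and $Z$ negligible. A sufficiently large $K_2$ then gives $\Pi''\ge cD/2$.

\emph{Case 1: $b\le1$.} Here $K_1=0$. As $\Sigma_4\le\Sigma_2$, equation \eqref{F} gives
\[ F''\ge\theta\Sigma_1+\gamma\Sigma_2+2b\Sigma_3,\qquad\gamma=b(b-1/r)>0. \]
Since $Y_j^b\ge Y_j$ and $Y_j^{b-1}\ge1$,
\[ \Sigma_1+\Sigma_2\ge\sum_{j<k}\kappa_{jk}w_jw_k(\eta_j^2+\eta_k^2)\ge\sum_{j,k}(1-A\omega_{jk})w_jw_k\eta_j^2=D-AJ. \]
With $c_0=\min(\theta,\gamma/2)$, we obtain $\theta\Sigma_1+\gamma\Sigma_2\ge c_0(D+\Sigma_2)-c_0AJ$. Replacing $Y_j^{b-1}$ by $\psi(Y_j)$ changes $\Sigma_3$ by at most
\[ \sum_{j<N,\ Y_j<\delta}w_j|\eta_j|Y_j^{b/2}\big(Y_j^{b-1}Z_j\big)^{1/2}\le\delta^{b/2}(D\Sigma_2)^{1/2}. \]
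As $\psi$ is non-increasing, \ref{abel} yields $2\Sigma_3\ge-\delta^{b/2}(D+\Sigma_2)-C_\delta(DJ)^{1/2}$. Fix $\delta$ with $b\delta^{b/2}\le c_0/2$. Then $F''\ge c_0D/2-C(DJ)^{1/2}$, and \ref{negligible}(i) finishes this case.

\emph{Case 2: $b>1$.} Here $|\Sigma_3|\le D$, so always $F''\ge-2bD$. Put $L=\max_jL_j$. We claim that there are $c,\delta_0>0$ such that
\begin{align}\label{spread}
 F''\ge cD\qquad\text{whenever }L\le\delta_0.
\end{align}
Granting this, \ref{negligible}(ii) allows us to choose $K_1$ so that $F''+K_1\theta H_bD\ge cD$ for every value of $L$, and \ref{negligible}(iii) completes the proof.

To prove \eqref{spread}, let $0<\delta\le\frac12$ and assume $AL\le\delta/2$. The coefficient of $w_k\eta_k^2$ in $\Sigma_1+\Sigma_2$ is
\[ Y_k^b+\sum_{j<k}\kappa_{jk}w_jY_j^{b-1}. \]
If $Y_k\ge\frac14$, it is at least $4^{-b}$. Otherwise $S_k<\frac12$ by \eqref{lagS}. The indices $j$ with $S_j\ge\frac12$ then precede $k$, have total weight at least $\frac12$, and satisfy $Y_j\ge\frac14$. The sum of $\kappa_{jk}w_j$ over them is at least $\frac12-AL\ge\frac14$, so the coefficient is again at least $4^{-b}$. Thus $\Sigma_1+\Sigma_2\ge4^{-b}D$.

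Next, for $j<N$,
\[ 0\le\psi(S_j)-\psi(S_{j+1})\le w_j\big((b-1)Y_j^{b-2}+C_\delta L\big). \]
This is trivial if $S_j\le\delta$. Otherwise $Y_j\ge\delta/2$, and it follows from \eqref{lagS} because $y^{b-2}$ is Lipschitz on $[\delta/2,1]$. The differences $\psi(S_j)-\psi(S_{j+1})$ have sum at most $1$, and $V_{j+1}^2\le U_j^2+2AL^{1/2}D$ by \eqref{lagV}. Further, $J\le LD$ and $|\psi(y)-y^{b-1}|\le\delta^{b-1}$. So \ref{abel} gives
\[ 2\Sigma_3\ge-(b-1)\Sigma_4-\big(2\delta^{b-1}+C_\delta L^{1/2}\big)D. \]
Inserting these estimates in \eqref{F}, we get
\[ F''\ge\big(\theta4^{-b}-2b\delta^{b-1}-bC_\delta L^{1/2}\big)D. \]
Choosing first $\delta$ and then $\delta_0$ small enough proves \eqref{spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
The function $\Pi$ is homogeneous of degree $p$. By \ref{hessian} and continuity, it is convex on each $[0,\infty)^N$. It depends only on the moduli $|x_j|$ and is non-decreasing in each of them, so it is convex on $\K^N$. For $\eta=(1,\dots,1)$ we have $\Pi''=p(p-1)r^{-2}\Pi$ and $D=1$. Hence \ref{hessian} and homogeneity give $\Pi\ge c'Q^q$, with $c'>0$. On the other hand $Y_j\le Q$, $g\le Q$ and $H_1=Q/A$, so $\Pi\le CQ^q$. Therefore $\Pi^{1/p}$ extends to an equivalent norm on the space $X=\{x:\sum_jj^A|x_j|^r<\infty\}$, which is a weighted copy of $\ell_r$.

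The right shift $T$ is bounded on $X$. For finitely supported $x$, let $M_j=\sum_{k\ge j}|x_k|^r$. With $Y_j$ and $M_j$ computed from $x$, we have
\begin{gather*}
 Q(T^nx)=\sum_j(j+n)^A|x_j|^r,\qquad F(T^nx)=\sum_j(j+n)^A|x_j|^rY_j^b,\\
 H_u(T^nx)=\frac1{Au}\sum_j(j+n)^{Au}\big(M_j^u-M_{j+1}^u\big).
\end{gather*}
Since $Aq=m-1$ and $Ab=m-1-A$ are positive integers, $\Pi(T^nx)$ is a polynomial in $n$, of degree exactly $m-1$ if $x\ne0$. By density, $T$ is a strict $(m,p)$-isometry.
\end{proof}

\section{$(m,p)$-isometries and equivalent norms}\label{last}

For Hilbert space, the results of Sections 3 and 5 fit together at once.

\begin{Theorem}\label{hilbert}
Let $H$ be an infinite-dimensional Hilbert space, $m\ge2$ and $p>0$. Then $H$ has an equivalent norm admitting a strict $(m,p)$-isometry if and only if either $p=2$, or $p>3$ and $2(m-1)/p$ is an integer.
\end{Theorem}
\begin{proof}
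Under any equivalent norm $H$ has type $2$ and cotype $2$. So $\rho=2$ in Theorem \ref{general}, which gives necessity. For $H=\ell_2$, sufficiency follows from Example \ref{shift} and Theorem \ref{construction}. In general, take the $\ell_p$-sum of such an operator with the identity on a Hilbert space.
\end{proof}

Type and cotype do not determine $\rho$ for $\ell_r$ when $r\ne2$. For these spaces we choose the vectors in Notation \ref{nu} more carefully.

\begin{Lemma}\label{null}
Let $X$ be $\ell_r$, $1<r<\infty$, with an equivalent norm, and let $f_1,f_2,\dots$ be the coordinate functionals. Let $T$ be a non-isometric $(m,p)$-isometry on $X$, where $p$ is not an even integer. Then $d$ and $(x_i)$ in \ref{nu} can be chosen so that $\M|f_l(e_i(t))|^2=0$ for all $l$.
\end{Lemma}
\begin{proof}
Let $d$ be the least positive degree of any $P_x$, and let $\alpha=d/p$. The sets $X_d=\{x:\deg P_x\le d\}$ and $X_0=\{x:P_x\text{ is constant}\}$ are closed and invariant. They are subspaces, as they consist of the vectors with $\norm{T^nx}=O(n^\alpha)$ and $\norm{T^nx}=O(1)$, respectively. The formula $\beta(x)=\lim_nn^{-\alpha}\norm{T^nx}$ defines a $T$-invariant seminorm on $X_d$ with kernel $X_0$. We need vectors $x_i\in X_d$ with $\beta(x_i)=1$.

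Suppose first that $X_d/X_0$ is infinite-dimensional. We adapt an argument of Grothendieck \cite{gr}. For fixed $i$, consider the positive Hermitian form
\[ R_i(x)=\lim_{N\to\mathcal U}\frac1{\log N}\int_1^N\sum_{l\le i}\big|f_l(t^{-\alpha}T^{\lfloor t\rfloor}x)\big|^2\frac{dt}t,\qquad x\in X_d. \]
Assume $R_i\ge\beta^2/i$. Then there are arbitrarily long $R_i$-orthonormal families $y_1,\dots,y_n$. On the span of such a family $\beta$ is a norm, since $R_i$ vanishes on $X_0$. So for large $t$ all $y$ in this span satisfy $\norm{t^{-\alpha}T^{\lfloor t\rfloor}y}^2\le4\beta(y)^2\le4iR_i(y)$, and consequently
\[ \sum_{k\le n}\big|f_l(t^{-\alpha}T^{\lfloor t\rfloor}y_k)\big|^2\le4i\norm{f_l}^2. \]
Summing over $l\le i$ and averaging gives $n\le4i\sum_{l\le i}\norm{f_l}^2$, a contradiction. Hence there is $x_i$ with $\beta(x_i)=1$ and $R_i(x_i)<1/i$. These vectors have the required property.

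Suppose now that $X_d/X_0$ is finite-dimensional, and fix $x$ with $\beta(x)=1$. We show that $n^{-\alpha}T^nx\to0$ weakly, so that $x_i=x$ will do. The operator induced by $T$ on $X_d/X_0$ is an isometry for $\beta$. After complexifying if necessary, it is diagonalizable with unimodular eigenvalues. So $x=\sum_\lambda y_\lambda$, summed over finitely many distinct unimodular $\lambda$, where $y_\lambda\in X_d$ and $z_\lambda:=\lambda^{-1}Ty_\lambda-y_\lambda\in X_0$. With $V=\lambda^{-1}T$,
\begin{align}\label{cocycle}
 V^ny_\lambda=y_\lambda+\sum_{k<n}V^kz_\lambda.
\end{align}
Now $V$ is power bounded on the reflexive space $X_0$. By the mean ergodic theorem (see \cite{kr}), its Ces\`aro means converge strongly there to a projection $E$ onto its fixed vectors, and $EV=E$. Put $u_\lambda=Ez_\lambda$ and $u=\sum_\lambda u_\lambda\in X_0$. Then $Tu_\lambda=\lambda u_\lambda$ and, by \eqref{cocycle},
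\[ T^nx=nT^nu+o(n). \]
In the real case, taking imaginary parts shows that $u$ is real. It follows that, for rational $\tau>0$ and $N$ tending to infinity through the factorials,
\[ N^{-p}P_{x-Nu}(N\tau)=N^{-p}\norm{T^{N\tau}(x-Nu)}^p\longrightarrow|\tau-1|^p\norm u^p. \]
The left sides are polynomials in $\tau$ of degree less than $m$, so the limit agrees with a polynomial on $(0,\infty)$. As $p$ is not an even integer, $u=0$. The eigenvalues being distinct, each $u_\lambda$ is zero.

Let $v$ be a weak cluster point of the bounded sequence $(n^{-\alpha}V^ny_\lambda)$. By \eqref{cocycle}, $v\in X_0$ and $Ev=0$. Also $Vv=v$, because $(V-I)V^ny_\lambda=V^nz_\lambda$ is bounded. Thus $v=Ev=0$. By reflexivity, $n^{-\alpha}T^ny_\lambda\to0$ weakly for each $\lambda$, as required.
\end{proof}

\begin{Theorem}\label{renorm}
Let $1<r<\infty$ and $p>0$. Then $\ell_r$ has an equivalent norm admitting a non-isometric $(m,p)$-isometry, for some $m$, if and only if at least one of the following holds:
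\begin{enumerate}[(i)]
\item $p=r$;
\item $p$ is an even integer;
\item $p>r+1$ and $p/r$ is rational.
\end{enumerate}
\end{Theorem}
\begin{proof}
Example \ref{shift} covers (i), and Theorem \ref{construction} covers (iii). For (ii), the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_2)$ on Euclidean $\K^2$ is a strict $(p+1,p)$-isometry (compare \cite[Example 4.10]{hms}). Its $\ell_p$-sum with the identity on $\ell_r$ acts on a space isomorphic to $\ell_r$.

Conversely, let $T$ be a non-isometric $(m,p)$-isometry for a norm with $c\norm\cdot_r\le\norm\cdot\le C\norm\cdot_r$, where $c>0$, and suppose that (ii) fails. Choose $(x_i)$ as in \ref{null}. For $a\in\R$ and finitely supported $y$, and hence by approximation for all $y$,
\[ \M\,\Big|\,\norm{y+ae_i(t)}_r^r-\norm y_r^r-|a|^r\norm{e_i(t)}_r^r\Big|=0. \]
Induction on the length of $s$ now gives
\[ c^p\big(\norm y_r^r+C^{-r}\norm s_r^r\big)^{p/r}\le\varphi_s(y)\le C^p\big(\norm y_r^r+c^{-r}\norm s_r^r\big)^{p/r}. \]
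So $\nu$ is equivalent to the $\ell_r$-norm, and $r=\rho=jp/d$ in Proposition \ref{rho}. Since $r>1$, \eqref{gap} shows that (i) or (iii) holds.
\end{proof}

\begin{Example}
With its usual norm, $\ell_2$ carries non-isometric $(m,p)$-isometries only for $p=2,4,6,\dots$. Under suitable equivalent norms it carries a strict $(6,5)$-isometry and a strict $(6,\frac{10}3)$-isometry. Under every equivalent norm, each $(m,3)$-isometry and each $(m,p)$-isometry with $p$ irrational is an isometry.
\end{Example}

\begin{Remark}
Theorem \ref{Lr} includes $r=1$, but we have not settled the renorming problem for $\ell_1$. The proof of Proposition \ref{hessian} needs $\theta>0$, and that of Lemma \ref{null} uses reflexivity.
\end{Remark}

\end{document}
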